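\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}

\begin{document}

\title{AF-Embeddings of Graph Algebras\\ from the Spectral Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give an elementary proof of Schafhauser's theorem that the $C^*$-algebra of a countable graph is AF-embeddable exactly when no loop has an entrance. Under this condition, adjoining countably many spectral projections of the loops to $C^*(E)$ already produces an AF-algebra. The proof uses no auxiliary graph algebra and no uniqueness theorem.
\end{abstract}

\section*{Introduction}

The study of subalgebras of AF-algebras goes back to Pimsner and Voiculescu's embedding of the irrational rotation algebras \cite{PV}. It was continued for crossed products by Pimsner \cite{Pimsner} and Brown \cite{Brown}. The guiding question, popularized by Blackadar and Kirchberg \cite{BK}, is whether every separable, exact, quasidiagonal $C^*$-algebra embeds into an AF-algebra. A recent account is \cite{Survey}.

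For graph algebras, Schafhauser \cite{Schafhauser} gave a complete answer. His proof replaces the loops of a graph $E$ by Bratteli diagrams and maps $C^*(E)$ into the algebra of the resulting graph. It rests on three results. The map is defined by realizing a unital AF-algebra as a corner of a graph algebra. It is injective by Szyma\'nski's general Cuntz--Krieger uniqueness theorem \cite{Szymanski}. Its target is AF by the theorem of Kumjian--Pask--Raeburn \cite{KPR} and Drinen--Tomforde \cite{DT} on graphs without loops.

There are other routes. Lima \cite{Lima} treats graph algebras as examples of Deaconu--Renault groupoid algebras, using Brown's theorem, Takai duality and groupoid homology. One can also first write $C^*(E)$ as an inductive limit of direct sums of matrix algebras over $\mathbb C$ and $C(\mathbb T)$, and then embed the limit; see \cite{HRS} for the algebraic form of this structure theorem.

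The proof given here needs none of these results. We represent $C^*(E)$ on a Hilbert space and enlarge it there, so the embedding is an inclusion and injectivity is automatic. The larger algebra is AF because any finite set of its generators has only finitely many products. The construction uses only the defining relations of $C^*(E)$ and the spectral theorem for a unitary. It handles all loops at once, and sinks, sources and vertices of infinite degree need no separate treatment.

We call a $C^*$-algebra \emph{finite} if every isometry in it (in its unitization, if it has no unit) is unitary, and \emph{stably finite} if all matrix algebras over it are finite. A separable $C^*$-algebra is \emph{quasidiagonal} if it admits an asymptotically multiplicative and asymptotically isometric sequence of completely positive contractions into finite-dimensional $C^*$-algebras. Here is the statement to be proved.

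\begin{theorem}[Schafhauser \cite{Schafhauser}]\label{Main}
Let $E$ be a countable graph. Each of these conditions implies all the others:
\begin{enumerate}
  \item $C^*(E)$ embeds into an AF-algebra;
  \item $C^*(E)$ is quasidiagonal;
  \item $C^*(E)$ is stably finite;
  \item $C^*(E)$ is finite;
  \item $E$ contains no loop with an entrance.
\end{enumerate}
\end{theorem}

\section*{Graph $C^*$-Algebras}

We use the standard definition of a graph algebra \cite{Raeburn}. A graph $E$ has a countable vertex set $E^0$, a countable edge set $E^1$, and range and source maps $r,s\colon E^1\to E^0$. The algebra $C^*(E)$ is universal for mutually orthogonal projections $p_v$ $(v\in E^0)$ and partial isometries $s_e$ $(e\in E^1)$ satisfying
\begin{align}
 & s_e^*s_e=p_{s(e)}, \quad\text{and}\quad s_e^*s_f=0 \text{ for } e\ne f, \tag{CK1}\\
 & s_es_e^*\le p_{r(e)}, \tag{CK2}\\
 & p_v=\sum_{r(e)=v}s_es_e^* \quad\text{whenever } 0<|r^{-1}(v)|<\infty. \tag{CK3}
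\end{align}
The generators are nonzero, since the relations can be realized by nonzero operators. Indeed, take a copy $H_v$ of $\ell^2(\mathbb N)$ for each vertex. If $v$ receives edges, split $H_v$ into infinite-dimensional summands $H_e$ indexed by those edges. On $\bigoplus_v H_v$, let $p_v$ project onto $H_v$, and let $s_e$ be a partial isometry from $H_{s(e)}$ onto $H_e$.

A \emph{path} is a string of edges $\alpha=e_n\cdots e_1$ with $r(e_i)=s(e_{i+1})$ for $i<n$. We put $s(\alpha)=s(e_1)$, $r(\alpha)=r(e_n)$ and $s_\alpha=s_{e_n}\cdots s_{e_1}$. A vertex $v$ counts as a path of length zero, with $s_v=p_v$. A \emph{loop} is a path of positive length whose range and source agree. It has an \emph{entrance} if one of its vertices receives more than one edge of $E$.

Since $s_e=p_{r(e)}s_ep_{s(e)}$, a product $s_{e_n}\cdots s_{e_1}$ vanishes unless $e_n\cdots e_1$ is a path. For a path $\alpha$, (CK1) gives $s_\alpha^*s_\alpha=p_{s(\alpha)}$. If $e$ lies on a loop with no entrance, then (CK3) reads $s_es_e^*=p_{r(e)}$. By induction on the length,
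\begin{equation}\label{onto}
 s_\alpha s_\alpha^*=p_{r(\alpha)}
 \quad\text{if $\alpha$ runs along a loop with no entrance.} \tag{$*$}
\end{equation}

\section*{Proof of Theorem \ref{Main}}

The plan for $(5)\Rightarrow(1)$ is to trade one edge of each loop for the unitary given by the whole loop, and then to trade that unitary for its spectral projections. Each step has a precedent. The first is used to identify the algebra of a single loop with $M_n(C(\mathbb T))$ \cite[Example 2.14]{Raeburn}. The second is a concrete form of the known device of embedding limits of homogeneous algebras by passing to biduals; see \cite[Section 2]{Survey}. The final count adapts the usual argument for graphs without loops, as in \cite[Theorem 2.4]{KPR} and especially \cite[Theorem 3.6]{Hjelmborg}. The remaining implications are standard and are handled as in \cite{Schafhauser}.

\begin{proof}[Proof of Theorem \ref{Main}]
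Subalgebras of AF-algebras are quasidiagonal, and quasidiagonal $C^*$-algebras are stably finite \cite[Section 7.1]{BO}. Hence $(1)\Rightarrow(2)\Rightarrow(3)\Rightarrow(4)$.

For $(4)\Rightarrow(5)$, suppose a loop $\alpha=e_n\cdots e_1$ has an entrance. After rotating $\alpha$, there is an edge $f\ne e_n$ with range $v=r(\alpha)$. Then
\[
 s_\alpha^*s_\alpha=p_v
 \qquad\text{and}\qquad
 s_\alpha s_\alpha^*\le s_{e_n}s_{e_n}^*\le p_v-s_fs_f^*.
\]
As $s_f\neq0$, the projection $p_v$ is infinite, and $s_\alpha+1-p_v$ is a nonunitary isometry.

For $(5)\Rightarrow(1)$, regard $C^*(E)$ as an algebra of operators on a Hilbert space $H$. Choose a maximal set $T\subseteq E^1$ containing no loop: list the edges, and keep each one unless it completes a loop with those already kept. By maximality, for each $e\notin T$ there is a path $\lambda$ in $T$, possibly of length zero, such that $e\lambda$ is a loop. Put $u_e=s_es_\lambda$. By \eqref{onto},
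\[
 u_e^*u_e=u_eu_e^*=p_{r(e)}=s_es_e^*
 \qquad\text{and}\qquad
 s_e=u_es_\lambda^*.
\]
Let $Q$ be the countable set consisting of the $p_v$ and the spectral projections $\chi_I(u_e)$, where $e\notin T$ and $I\subseteq\mathbb T$ is a half-open arc whose endpoints are roots of unity. Define
\[
 A=C^*\bigl(Q\cup\{s_f: f\in T\}\bigr)\subseteq B(H).
\]
By the spectral theorem, $u_e$ is a norm limit of linear combinations of the $\chi_I(u_e)$. So $s_e=u_es_\lambda^*\in A$ for every $e\notin T$, and therefore $C^*(E)\subseteq A$.

It remains to see that $A$ is AF. The projection $\chi_I(u_e)$ lies under $p_{r(e)}=s_es_e^*$. Since the $p_v$ are mutually orthogonal, and so are the ranges of the $s_e$, the projections in $Q$ commute and $\chi_I(u_e)s_f=0$ for $f\in T$. Thus, for $q\in Q$ and $f,g\in T$,
\begin{equation}\label{rules}
 qs_f\in\{0,s_f\},\qquad
 s_f^*q\in\{0,s_f^*\},\qquad
 s_f^*s_g\in\{0,p_{s(f)}\}. \tag{$**$}
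\end{equation}
Take finite sets $T_0\subseteq T$ and $Q_0\subseteq Q$ with $p_{s(f)}\in Q_0$ for all $f\in T_0$. Write a nonzero product of the operators $s_f$, $s_f^*$, $q$ $(f\in T_0,\ q\in Q_0)$ using as few of these factors as possible. None of the pairs in \eqref{rules} can occur as adjacent factors, so the product has the form
\[
 s_{f_1}\cdots s_{f_k}\;q_1\cdots q_l\;(s_{g_1}\cdots s_{g_m})^*,
\]
where some of the three blocks may be empty. The $q_i$ are distinct by minimality, being commuting projections. The $f_i$ are distinct because they form a path in $T$, which contains no loop, and the same goes for the $g_i$. Hence there are only finitely many products, and their span is a finite-dimensional $C^*$-algebra. As $T_0$ and $Q_0$ increase to the countable sets $T$ and $Q$, these algebras increase to a dense subalgebra of $A$. So $A$ is AF.
\end{proof}

For example, if $E$ is a single loop $e_4e_3e_2e_1$ through four vertices, we may take $T=\{e_1,e_2,e_3\}$. The inclusion is then $M_4(C(\mathbb T))\subseteq M_4(D)$, where $D$ is the commutative AF-algebra generated by the projections $\chi_I(u_{e_4})$.

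The construction applies equally to representations that are not faithful. Under (5), every representation $\pi$ of $C^*(E)$ therefore admits an AF-algebra $A$ with $\pi(C^*(E))\subseteq A\subseteq\pi(C^*(E))''$.

\begin{thebibliography}{99}

\bibitem{BK} B. Blackadar and E. Kirchberg, \emph{Generalized inductive limits of finite-dimensional $C^*$-algebras}, Math. Ann. \textbf{307} (1997), 343--380.

\bibitem{Brown} N. P. Brown, \emph{AF embeddability of crossed products of AF algebras by the integers}, J. Funct. Anal. \textbf{160} (1998), 150--175.

\bibitem{BO} N. P. Brown and N. Ozawa, \emph{$C^*$-Algebras and Finite-Dimensional Approximations}, Grad. Stud. Math. 88, Amer. Math. Soc., 2008.

\bibitem{DT} D. Drinen and M. Tomforde, \emph{The $C^*$-algebras of arbitrary graphs}, Rocky Mountain J. Math. \textbf{35} (2005), 105--135.

\bibitem{HRS} R. Hazrat, K. M. Rangaswamy and A. K. Srivastava, \emph{Leavitt path algebras: Graded direct-finiteness and graded $\Sigma$-injective simple modules}, arXiv:1705.09217.

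\bibitem{Hjelmborg} J. v. B. Hjelmborg, \emph{Pure infiniteness, stability and $C^*$-algebras of graphs and dynamical systems}, arXiv:math/9906201.

\bibitem{KPR} A. Kumjian, D. Pask and I. Raeburn, \emph{Cuntz--Krieger algebras of directed graphs}, Pacific J. Math. \textbf{184} (1998), 161--174.

\bibitem{Lima} R. P. Lima, \emph{AF Embeddability of the $C^*$-Algebra of a Deaconu--Renault Groupoid}, Ph.D. thesis, arXiv:2407.16510.

\bibitem{Pimsner} M. Pimsner, \emph{Embedding some transformation group $C^*$-algebras into AF-algebras}, Ergodic Theory Dynam. Systems \textbf{3} (1983), 613--626.

\bibitem{PV} M. Pimsner and D. Voiculescu, \emph{Imbedding the irrational rotation $C^*$-algebra into an AF-algebra}, J. Operator Theory \textbf{4} (1980), 201--210.

\bibitem{Raeburn} I. Raeburn, \emph{Graph Algebras}, CBMS Reg. Conf. Ser. Math. 103, Amer. Math. Soc., 2005.

\bibitem{Schafhauser} C. Schafhauser, \emph{AF-embeddings of graph $C^*$-algebras}, J. Operator Theory \textbf{74} (2015), 177--182; arXiv:1405.7757.

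\bibitem{Survey} C. Schafhauser, \emph{On the AF embedding problem}, arXiv:2611.27471.

\bibitem{Szymanski} W. Szyma\'nski, \emph{General Cuntz--Krieger uniqueness theorem}, Internat. J. Math. \textbf{13} (2002), 549--555.

\end{thebibliography}

\end{document}
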